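# The Erlang weighted tree without moment assumptions, and the giant component of the bilateral agreement graph

Claude

*Autonomous unpublished manuscript*

## 1. Setting and results

Let $P$ be any probability law on $\{1,2,\dots\}$ with $P(1)<1$, and let $K\sim P$. Let $\Gamma_j$ be a sum of $j$ independent mean-one exponentials, independent of $K$, and put $V=\Gamma_K$.

**The graph** (La and Kabkab, 2015). Give the vertices of the complete graph on $[n]$ capacities $d_i=d_i(n)\ge1$ whose empirical law converges to $P$. Give the edges independent exponential costs $C_{ij}$ of mean $n$. An edge $ij$ is *retained* if it is among the $d_i$ cheapest edges at $i$ and among the $d_j$ cheapest at $j$. The retained edges form $G_n$, whose two largest components are $\mathcal C_1,\mathcal C_2$.

**The tree.** In Aldous's Poisson weighted infinite tree (PWIT), the edges from each vertex $u$ to its children have costs $\xi_{u,1}<\xi_{u,2}<\cdots$ forming a rate-one Poisson process. Give the vertices independent capacities $K_u\sim P$ and apply the same retention rule. The component $\mathcal T$ of the root is the Erlang weighted tree.

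The *type* $(m_u,v_u)$ of $u$ is $(K_u,\xi_{u,K_u+1})$ at the root and $(K_u-1,\xi_{u,K_u})$ elsewhere. Poisson order statistics give the following description, which is the definition in the source paper [MLSS].

> A vertex of type $(m,v)$ makes $m$ *offers*, with independent costs uniform on $(0,v)$. Each offer goes to a fresh vertex whose type is an independent copy of $(K-1,V)$. That vertex becomes a child if the cost is less than its $V$.

Let $Z_l$ be the size of generation $l$, and let $\theta=\mathbb P(|\mathcal T|=\infty)$. Let $q(x)$ be the extinction probability from a root of type $(1,x)$. The extinction operator of [MLSS] is
$$T\varphi(x)=1-\mathbb E\big[\min(1,V/x)\,(1-\varphi(V)^{K-1})\big].$$
Finally, set $g(x)=\sum_{k\ge2}P(k)e^{-x}x^{k-2}/(k-2)!$ and
$$\beta=\sup\Big\{\int_0^\infty gf^2:\ f(x)=\int_0^xh,\ \int_0^\infty h^2=1\Big\}\in(0,\infty].\tag{1}$$

### Previously known results

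Moharrami, Subramanian, Liu and Sundaresan [MLSS] prove that $\mathcal T$ is the local weak limit of $G_n$ and that $q$ is the smallest fixed point of $T$. Their main results assume an **exponential moment**: $\mathbb Ee^{sK}<\infty$ for some $s>0$. Under that assumption they find the principal eigenvalue $\beta_0$, which equals (1) (see §2), and prove:

- $\theta>0$ if and only if $\beta_0>1$.
- If $\beta_0>1$, then $Z_l/\beta_0^l$ converges almost surely and in $L^2$ to a limit that is positive on survival. The type proportions converge, and $T$ has exactly two fixed points.

For the largest component they prove only $\limsup\mathbb E|\mathcal C_1|/n\le\theta$. Their Open Problem 3 asks for the matching lower bound. Their Open Problem 4 asks how far the moment assumption can be relaxed.

Among later work, I recall Dabirian and Subramanian's connectivity threshold for capacities of order $\log n$. I also recall van der Hofstad's *The giant in random graphs is almost local*, which reduces giant-component laws to a global connectivity condition that must be checked for each model. The theorem of Bollobás, Janson and Riordan [BJR] requires conditionally independent edges and does not cover $G_n$. I know of no solution to either open problem, although I could not search the literature.

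### New results

We solve both problems for every $P$, including laws with infinite mean.

**Theorem 1 (phase transition).** For every $P$:

(a) $\theta>0$ if and only if $\beta>1$.

(b) If $1<\beta\le\infty$, then $Z_l^{1/l}\to\beta$ almost surely on survival.

(c) If $\varphi:(0,\infty)\to[0,1]$ is measurable and not almost everywhere $1$, then $T^l\varphi\to q$ pointwise. So $q$ and $1$ are the only fixed points of $T$.

**Theorem 2 (giant component).** For every $P$,
$$|\mathcal C_1|/n\to\theta\quad\text{and}\quad|\mathcal C_2|/n\to0\qquad\text{in probability.}$$
Thus $G_n$ has a giant component exactly when $\beta>1$, and the giant is unique.

**Theorem 3 (sharp Kesten–Stigum theorem).** We have $\beta<\infty$ if and only if $\sup_k k\,\mathbb P(K>k)<\infty$. If $1<\beta<\infty$, then $Z_l/\beta^l$ converges to a limit $W$, almost surely and in $L^p$ for some $p>1$. Moreover:

(a) If the supremum (1) is not attained, then $W=0$ almost surely.

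(b) If it is attained, there is a unique maximiser $f\ge0$, and $\{W>0\}=\{|\mathcal T|=\infty\}$ almost surely. For every bounded measurable $\chi$,
$$\beta^{-l}\sum_{|u|=l}\chi(m_u,v_u)\to W\,\frac{\mathbb E[\chi(K-1,V)f(V)]}{\mathbb Ef(V)}\quad\text{a.s. and in }L^p.$$

(c) The supremum is attained if $k\,\mathbb P(K>k)\to0$. If $\mathbb EK<\infty$, it is attained and one may take $p=2$.

Theorem 3 also holds for a root of any fixed type $(m,x)$ with $m\ge1$ and $x>0$. Section 7 shows that case (a) occurs.

## 2. The mean operator

Norms and inner products are those of $L^2((0,\infty),dy)$. The letter $C$ denotes finite constants that may change from line to line. Put
$$a(y)=\mathbb P(V>y),\qquad b(y)=\int_y^\infty g=\mathbb E\Big[\frac{K-1}{V};V>y\Big]=\mathbb P(\Gamma_{K-1}>y).$$
Then $0<b\le a\le1$. Define
$$Ah(y)=\int_0^\infty b(y\vee s)h(s)\,ds,\qquad Jh(x)=\int_0^xh.$$
For $h\ge0$, Tonelli's theorem gives $Ah(y)=\int_y^\infty g\,Jh$ and $\langle h,Ah\rangle=\int g\,(Jh)^2$. Hence
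$$\beta=\sup\{\langle h,Ah\rangle:h\ge0,\ \|h\|=1\}.$$

If $\beta<\infty$, then $J:L^2\to L^2(g)$ is bounded, and $A=J^*J$ is positive semidefinite with norm $\beta$. The operator $JJ^*$ on $L^2(g)$ has kernel $\min(x,v)$. This is the operator $H_1$ of [MLSS], so $\beta=\beta_0$ under their assumption.

We use Schur's test with the test function $s^{-1/2}$. For $F\ge0$ it gives
$$\Big\|\text{operator with kernel }\frac{F(|\log(y/s)|)}{y\vee s}\Big\|\le\int_{\mathbb R}F(|x|)e^{-|x|/2}dx.\tag{2}$$
The first assertion of the next lemma is the classical Kac–Krein/Muckenhoupt bound.

**Lemma 1.** Let $B=\sup_y yb(y)$. Then $B\le\beta\le4B$. These quantities are finite if and only if $\sup_kk\,\mathbb P(K>k)<\infty$, and in that case $a(y)\le C/(1+y)$. If $k\,\mathbb P(K>k)\to0$, then $A$ is compact, so (1) is attained.

*Proof.* Testing with $1_{(0,y)}$ gives $\beta\ge yb(y)$. Applying (2) with $F=B$ gives $\beta\le4B$. The tail assertions follow from
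$$b(k/2)\ge\mathbb P(K>k)\inf_{j\ge1}\mathbb P(\Gamma_j>j/2),\qquad a(y)\le\mathbb P(K>y/2)+(2/e)^{y/2}.$$
Here the infimum is positive, and the second inequality is a Chernoff bound.

The part of the kernel with $y\vee s\le R$ is Hilbert–Schmidt. By (2), the rest has norm at most $4\sup_{y>R}yb(y)$. This tends to $0$ if $k\,\mathbb P(K>k)\to0$. ∎

The offers of a vertex $u$ have intensity $r_u=(m_u/v_u)1_{(0,v_u)}$. So for $\chi\ge0$,
$$\mathbb E\Big[\sum_{u'\text{ child of }u}\chi(m_{u'},v_{u'})\,\Big|\,m_u,v_u\Big]=\int r_u(y)\,\mathbb E[\chi(K-1,V);V>y]\,dy.\tag{3}$$

Let $\mathcal F_l$ record $\mathcal T$ and its types through generation $l$, together with the costs of offers made by earlier generations. Let $\mathcal F_l^+$ also record the costs of offers made by generation $l$.

Put $R_l=\sum_{|u|=l}r_u$ and $h_0=\mathbb ER_0$. Then $h_0=a$ for the usual root, and $h_0=(m/x)1_{(0,x)}$ for a root of fixed type. By (3),
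$$\mathbb E[R_{l+1}\mid\mathcal F_l]=AR_l,\qquad \mathbb ER_l=A^lh_0,\qquad\mathbb EZ_{l+1}=\langle A^lh_0,a\rangle.\tag{4}$$

## 3. Two lemmas on survival

Let $(\mathcal G_l)$ be a filtration and let $E_l\in\mathcal G_\infty$. Then, almost surely,
$$\limsup_l\mathbb P(E_l\mid\mathcal G_l)>0\ \Longrightarrow\ E_l\text{ occurs infinitely often}.\tag{5}$$
Indeed, for fixed $k$ and $l\ge k$, the probability $\mathbb P(\bigcup_{j\ge k}E_j\mid\mathcal G_l)$ is at least $\mathbb P(E_l\mid\mathcal G_l)$. By Lévy's zero–one law it converges to the indicator of the union.

**Lemma 2.** Let $\mathcal E$ be a measurable property of marked trees that has positive probability from every initial type $(m,x)$ with $m\ge1$ and $x>1$. Then, for any root type, almost surely on survival some vertex has a descendant tree with property $\mathcal E$.

*Proof.* Call a vertex with $m\ge1$ *sparse* if $v>4m$, and *dense* otherwise.

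If $K\ge2$ and $V>4(K-1)$, then $V>2K$, so $V\le2(V-K)^2/K$. Given $K$, the variable $V$ has mean and variance $K$. By (3), the expected number of sparse children of a sparse vertex is therefore at most
$$\tfrac14\,\mathbb E[V;\,K\ge2,\,V>4(K-1)]\le\tfrac12.$$
So almost surely there is no infinite descending path of sparse vertices.

On survival, the locally finite tree $\mathcal T$ contains a ray, and every vertex on it has $m\ge1$. Hence infinitely many generations contain a dense vertex.

A dense vertex makes an offer of cost at most $1$ with probability at least $1-(1-\frac1{4m})^m\ge1-e^{-1/4}$. With a fixed positive probability, the recipient has $K\ge2$, $V>1$, and a descendant tree with property $\mathcal E$. Now apply (5) with $\mathcal G_l=\mathcal F_l$. ∎

For $t>1$, call a child *$t$-regular* if its parent edge costs more than $1/t$ and its type satisfies $1\le m\le t$ and $v<t$. Its parent edge then has cost in $I=(1/t,t)$. Let $Z_l^t$ count the generation-$l$ vertices reached from the initial vertex through $t$-regular children only.

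**Lemma 3.** If $1<\lambda<\beta$, there is $t$ such that
$$\mathbb P\big(\liminf_l\lambda^{-l}Z_l^t>0\big)>0$$
from every initial type $(m,x)$ with $m\ge1$ and $x>1$.

*Proof.* Let $A_t$ have kernel
$$1_I(y)1_I(s)\,\mathbb E\Big[\frac{K-1}V;\ y\vee s<V<t,\ K-1\le t\Big].$$
These kernels increase to that of $A$. By monotone convergence we can choose $t$ with $\lambda_t:=\|A_t\|>\lambda$.

The kernel of $A_t$ is symmetric, bounded, and positive on $I^2$. Maximising the quadratic form of this compact operator gives an eigenfunction $\psi$ for $\lambda_t$ that is bounded, positive on $I$, and zero elsewhere.

Let $M_l=\lambda_t^{-l}\sum_u\langle r_u,\psi\rangle$, summed over the vertices counted by $Z_l^t$. By (3), $M_l$ is a martingale, and $M_0>0$.

Given $\mathcal F_l$, the variable $\lambda_t^{l+1}M_{l+1}$ is a sum of independent terms, one per offer. Each lies in $[0,c]$, where $c=t\|\psi\|_\infty$. Its conditional variance is thus at most $c$ times its conditional mean, so
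$$\mathbb E(M_{l+1}-M_l)^2\le c\lambda_t^{-l-1}M_0.$$
The martingale is bounded in $L^2$, so its limit is positive with positive probability. Finally, $Z_l^t\ge\lambda_t^lM_l/c$ for $l\ge1$. ∎

## 4. Proof of Theorem 1

The use of an operator norm and truncation follows the pattern of [BJR].

**(a)** If $\beta>1$, Lemma 3 gives $\theta>0$.

Suppose $\beta\le1$. Let $\rho(y)$ be the probability that an offer of cost $y$ produces a child with infinitely many descendants. Then $\rho$ is nonincreasing, and $\rho\le a\in L^2$ by Lemma 1. The branching property and Bernoulli's inequality give
$$\rho(y)=\mathbb E\Big[1-\Big(1-\frac{J\rho(V)}V\Big)^{K-1};V>y\Big]\le A\rho(y).\tag{6}$$
Assume $\|\rho\|>0$. Then $J\rho>0$ on $(0,\infty)$.

If $\mathbb P(K\ge3)>0$, inequality (6) is strict for every $y$. Hence $\|\rho\|^2<\langle\rho,A\rho\rangle\le\|\rho\|^2$, a contradiction.

If $K\le2$ almost surely, then $b(y)\le e^{-y}$, and the Hilbert–Schmidt bound gives $\beta^2\le\int_0^\infty2ye^{-2y}dy=\frac12$. But (6) gives $\|\rho\|^2\le\beta\|\rho\|^2$, again a contradiction.

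So $\rho=0$ almost everywhere, and extinction is certain from every type.

**(b)** For each $\lambda\in(1,\beta)$, Lemmas 2 and 3 give $\liminf Z_l^{1/l}\ge\lambda$ almost surely on survival. If $\beta<\infty$, then (4) and Lemma 1 give $\mathbb EZ_l\le C\beta^l$. Markov's inequality and Borel–Cantelli then give $\limsup Z_l^{1/l}\le\beta$.

**(c)** The function $\varphi_1=T\varphi$ is nondecreasing and everywhere less than $1$. By the branching property,
$$T^{l+1}\varphi(x)=\mathbb E_{(1,x)}\prod_{|u|=l}\varphi_1(v_u)^{m_u}.$$
On extinction the product is eventually $1$. Survival is a null event unless $\beta>1$. In that case, Lemmas 2 and 3 show that on survival the number of generation-$l$ vertices with $m_u\ge1$ and $v_u<t$ tends to infinity. The product then tends to $0$. Bounded convergence finishes the proof. ∎

## 5. Proof of Theorem 2

Ordinary sprinkling is obstructed because adding an edge can displace retained edges. We instead use the cheapest edges as a reserve. We reveal how many of them meet each vertex, which accounts for the capacity they use, but leave their pairing random. The concluding union bound is the classical one of Ajtai, Komlós and Szemerédi.

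Write "whp" for "with probability tending to one".

### 5.1 Local statistics and the upper bound

Let $H_n^L$ be the graph of all edges of cost at most $L$, retained or not, marked by costs and capacities. Let $H^L$ be the corresponding subgraph of the PWIT. Whether an edge of $H_n^L$ is retained depends only on the capacities of its endpoints and their edges in $H_n^L$.

**Lemma 4.** Fix $L$ and a measurable property of rooted marked balls of a fixed radius. The fraction of vertices of $H_n^L$ with that property converges in probability to its probability at the root of $H^L$.

*Proof.* Explore the balls around two independent uniform vertices, stopping if more than $N$ vertices are found. For fixed $N$, the following hold in total variation:

- The number of new neighbours at each step, which is $\mathrm{Bin}(n-O(N),1-e^{-L/n})$, converges to $\mathrm{Poisson}(L)$.
- The new edge costs converge to independent uniforms on $(0,L)$.
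- The new capacities, sampled without replacement, converge to independent samples from $P$.

An additional edge among the discovered vertices has probability $O(N^2L/n)$.

The limiting balls are almost surely finite. Letting $N\to\infty$, the two balls converge in total variation to two independent limiting balls. So the mean of the fraction converges as claimed, and its variance tends to zero. ∎

Consider the following local property of a vertex: its component in $G_n\cap H_n^L$ has at most $L$ vertices, and each vertex $j$ of that component has degree at least $d_j$ in $H_n^L$. Such a component is a whole component of $G_n$.

In the PWIT, the probability of this property tends to $1-\theta$ as $L\to\infty$. By Lemma 4, for every $\delta>0$,
$$|\mathcal C_1|+|\mathcal C_2|\le(\theta+\delta)n\quad\text{whp}.\tag{7}$$
This proves the theorem if $\theta=0$. From now on assume $\theta>0$, so that $\beta>1$.

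### 5.2 Cheap edges in the tree

For $\varepsilon\in(0,1)$, call an edge *cheap* if its cost is at most $\varepsilon$. In either the complete graph or the PWIT, let $S$ be the set of endpoints of cheap edges that meet no other cheap edge. These edges form a perfect matching of $S$. Each is retained, since it is the cheapest edge at both of its ends.

Let $\mathcal T_\varepsilon$ be the root component of $\mathcal T$ after all cheap edges are deleted.

**Lemma 5.** $\mathbb P(|\mathcal T_\varepsilon\cap S|=\infty)\to\theta$ as $\varepsilon\downarrow0$.

*Proof.* The probability is at most $\theta$. Fix $t$ from Lemma 3. By Lemma 2, almost surely on survival there is a ray from the root whose costs eventually lie in $(1/t,t)$. The costs on this ray have a positive infimum.

Let $E_\varepsilon$ be the event that $\mathcal T_\varepsilon$ contains a ray whose costs are eventually below $t$. It follows that $\mathbb P(E_\varepsilon)\to\theta$.

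On $E_\varepsilon$, infinitely many generations of $\mathcal T_\varepsilon$ make an offer with cost in $(\varepsilon,t)$. For such an offer from generation $l$, the following has a fixed positive probability given $\mathcal F_l^+$:

- its recipient $u$ has $v_u>t$ and makes exactly one cheap offer;
- the recipient $u'$ of that cheap offer has $v_{u'}>\varepsilon$ and makes no cheap offer.

A child edge of the PWIT that is not an offer costs at least the parent's value $v$. So these conditions imply $u\in\mathcal T_\varepsilon\cap S$. By (5), $|\mathcal T_\varepsilon\cap S|=\infty$ almost surely on $E_\varepsilon$. ∎

### 5.3 A subgraph that does not depend on the matching

By memorylessness, the finite costs can be generated as follows. Declare pairs cheap independently with probability $1-e^{-\varepsilon/n}$, and give them costs with the appropriate conditional law. Independently, give *every* pair a value $C'_{ij}$, equal to $\varepsilon$ plus an exponential of mean $n$. Put $C_{ij}=C'_{ij}$ for pairs that are not cheap.

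Let $c_i$ be the number of cheap edges at $i$. Define $G^-$ to contain $ij$ when
$$c_i+\#\{k:C'_{ik}\le C'_{ij}\}\le d_i\tag{8}$$
and the same inequality holds with $i$ and $j$ exchanged. This graph has three properties.

**(i) $G^-\subseteq G_n$.** Since $C_{ij}\le C'_{ij}$, the left side of (8) is at least the rank of $C_{ij}$ among the costs at $i$.

**(ii) Given $G^-$ and $S$, the matching of $S$ is uniform.** Condition on $C'$, on $S$, and on the set of cheap edges outside $S$. This determines every $c_i$, and hence $G^-$. All perfect matchings of $S$ remain equally likely, since they give cheap graphs with the same number of edges.

**(iii) $G^-$ misses few retained edges of moderate cost.** Fix $L'$. Call $i$ *defective* if some cheap pair $ik$ has $C'_{ik}\le L'$. Suppose $ij$ is retained, $\varepsilon<C_{ij}\le L'$, and neither endpoint is defective. Then the left side of (8) is the true rank at each end, so $ij\in G^-$.

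The expected number of defective vertices is at most $\varepsilon L'$. The maximum degree of $H_n^{L'}$ is at most $\log n$ whp. So whp only $o(n)$ vertices lie within distance $L'$ of a defective vertex in $H_n^{L'}$.

### 5.4 The lower bound

Fix $0<\delta<\theta/4$. An *$L$-path* is a path of at most $L$ retained edges, all with costs in $(\varepsilon,L]$. Call a vertex *anchored* if:

- an $L$-path joins it to a vertex of $S$; and
- its ball of radius $2L$ in $H_n^L$ (or $H^L$) has at most $D$ vertices.

By Lemma 5 we can choose $\varepsilon$, then $L$, then $D$, so that
$$\mathbb P(\text{the root is anchored and }|\mathcal T_\varepsilon\cap S|=\infty)>\theta-\delta.$$
Put $\eta=\delta/D$ and fix an integer $N>2/\eta^2$. Choose $L'\ge L$ so that, with probability greater than $\theta-\delta$, the root is anchored and is joined by $L'$-paths to at least $N$ vertices of $S$.

Call a component of $G^-$ *heavy* if it contains at least $N$ vertices of $S$. By Lemma 4 and (iii), whp there is a set $X$ of at least $(\theta-\delta)n$ anchored vertices such that each $i\in X$ lies in a heavy component and is joined to some $s(i)\in S$ by an $L$-path inside $G^-$.

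The map $i\mapsto s(i)$ is at most $D$-to-one. Indeed, all vertices with the same image as $i$ lie in the radius-$2L$ ball around $i$ in $H_n^L$.

Now let $S_1,S_2\subseteq S$ be disjoint sets, each of size at least $\eta n$. Reveal the partners of unmatched vertices of $S_1$ one at a time. This takes at least $\eta n/2$ steps. Until $S_2$ is hit, each step hits it with probability at least $\eta$. So a uniform matching has no edge between $S_1$ and $S_2$ with probability at most $e^{-\eta^2n/2}$.

There are at most $n/N$ heavy components, and $2^{n/N}e^{-\eta^2n/2}\to0$. By (ii) and a union bound, whp:

> $(*)$ Whenever the heavy components are split into two classes, each containing at least $\eta n$ vertices of $S$, an edge of $G_n$ joins the two classes.

Suppose the components of $G_n$ could be split into two classes, each containing at least $\delta n$ vertices of $X$. By (i), this also splits the heavy components. Applying the map $s$ shows that the heavy components on each side contain at least $\delta n/D=\eta n$ vertices of $S$. This contradicts $(*)$.

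Since $|X|\ge3\delta n$, some component of $G_n$ contains at least $\delta n$ vertices of $X$. Otherwise, grouping components greedily would produce the forbidden split. All other components together must then contain fewer than $\delta n$ vertices of $X$. Therefore
$$|\mathcal C_1|\ge(\theta-2\delta)n\quad\text{whp}.$$
Together with (7), this proves Theorem 2. ∎

## 6. Proof of Theorem 3

Lemma 1 gives the finiteness criterion and the attainment claims in (c). Assume $1<\beta<\infty$.

The operator $A$ need not have a spectral gap. We use a weighted estimate instead, in the spirit of Combes–Thomas and Davies. The important feature is that its loss is quadratic in the weight exponent.

**Lemma 6.** Let $w(y)=1+y$ and $0<\gamma\le1/4$. For all $h,\sigma\ge0$ and $l\ge0$,
$$\langle A^lh,\sigma\rangle\le C_\gamma\,[\beta(1+22\gamma^2)]^l\,\|w^\gamma h\|\,\|w^{-\gamma}\sigma\|.$$

*Proof.* Let $\widetilde A=w^\gamma Aw^{-\gamma}$. Since $|\log(w(y)/w(s))|\le|\log(y/s)|$, estimate (2) shows that $\widetilde A$ is bounded.

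Its symmetric part has kernel $b(y\vee s)\cosh\big(\gamma\log(w(y)/w(s))\big)$. By (2) and $B\le\beta$, the norm of this part is at most
$$\beta+B\int_{\mathbb R}(\cosh\gamma x-1)e^{-|x|/2}dx=\beta+\frac{16B\gamma^2}{1-4\gamma^2}<\beta(1+22\gamma^2).$$
For complex $h$ we have $|\langle\widetilde Ah,h\rangle|\le\langle\widetilde A|h|,|h|\rangle$. So the same bound holds for the numerical radius of $\widetilde A$, and therefore for its spectral radius.

Gelfand's formula now gives $\|\widetilde A^l\|\le C_\gamma[\beta(1+22\gamma^2)]^l$. Finally, $\langle A^lh,\sigma\rangle=\langle\widetilde A^lw^\gamma h,w^{-\gamma}\sigma\rangle$. ∎

**Step 1: the fluctuations are summable.** Put $\Delta_0=R_0$ and $\Delta_{l+1}=R_{l+1}-AR_l$.

For independent Hilbert-space-valued variables $X_e$ and $1\le p\le2$, symmetrisation gives the von Bahr–Esseen type inequality
$$\mathbb E\Big\|\sum_e(X_e-\mathbb EX_e)\Big\|^p\le2^p\,\mathbb E\Big(\sum_e\|X_e\|^2\Big)^{p/2}\le4\sum_e\mathbb E\|X_e\|^p.$$
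Given $\mathcal F_l$, the function $R_{l+1}$ is a sum of independent terms, one per offer. Put $Y=(K-1)/\sqrt V$, which is $\|r_u\|$ for a fresh vertex. By (3) and (4),
$$\mathbb E\|\Delta_{l+1}\|^p\le4\langle A^lh_0,\sigma_p\rangle,\qquad\sigma_p(y)=\mathbb E[Y^p;V>y].\tag{9}$$

We have $\mathbb E[Y^2\mid K]=K-1$ and $\mathbb P(K>k)=O(1/k)$. Jensen's inequality thus gives $\mathbb EY^\alpha<\infty$ for $0<\alpha<2$. The same holds for $\|R_0\|$, since $\mathbb E[\|R_0\|^2\mid K]=K$ for the usual root.

Since $\beta>1$, we can choose $\gamma\in(0,1/4]$ with $1+22\gamma^2<\beta^\gamma$. Put $p=1+\gamma$, and choose $\alpha\in(p,2)$ with $p/\alpha<\frac12+\gamma$. Hölder's inequality and Lemma 1 give
$$\sigma_p\le Ca^{1-p/\alpha}\le Cw^{-(1-p/\alpha)}.$$
Hence $w^{-\gamma}\sigma_p\in L^2$. Also $w^\gamma h_0\in L^2$, because $h_0\le C/w$.

Since $\beta(1+22\gamma^2)<\beta^p$, Lemma 6 and (9) yield
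$$\sum_{l\ge0}\beta^{-l}\big(\mathbb E\|\Delta_l\|^p\big)^{1/p}<\infty.\tag{10}$$

**Step 2: convergence.** We have
$$\beta^{-l}R_l=\sum_{j=0}^l(A/\beta)^{l-j}\beta^{-j}\Delta_j.$$
The spectrum of $A/\beta$ lies in $[0,1]$. By the spectral theorem, its powers converge strongly to the orthogonal projection $\Pi$ onto $\ker(A-\beta)$.

By (10), the random variable $\sum_j\beta^{-j}\|\Delta_j\|$ is in $L^p$. Dominated convergence therefore gives
$$\beta^{-l}R_l\to R_\infty:=\sum_{j\ge0}\beta^{-j}\Pi\Delta_j$$
in norm, almost surely and in $L^p$. Also $\mathbb ER_\infty=\Pi h_0$, because $\mathbb E\Delta_j=0$ for $j\ge1$.

By linearity, assume $0\le\chi\le1$. Put
$$Z_l(\chi)=\sum_{|u|=l}\chi(m_u,v_u),\qquad a_\chi(y)=\mathbb E[\chi(K-1,V);V>y]\le a(y).$$
Given $\mathcal F_l$, the variable $Z_{l+1}(\chi)$ is a sum of independent $[0,1]$-valued terms with total mean $\langle R_l,a_\chi\rangle$. Therefore
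$$\mathbb E\big(Z_{l+1}(\chi)-\langle R_l,a_\chi\rangle\big)^2\le\langle A^lh_0,a\rangle\le C\beta^l.$$
These bounds are summable after division by $\beta^{2l}$. It follows that
$$\beta^{-l}Z_l(\chi)\to\beta^{-1}\langle R_\infty,a_\chi\rangle\quad\text{a.s. and in }L^p.\tag{11}$$

**Step 3: the dichotomy.** The supremum (1) is attained exactly when $\Pi\ne0$. So (11) proves (a).

Suppose $\Pi\neq0$. The kernel of $A$ is strictly positive, so a maximiser $h$ has constant sign; otherwise $|h|$ would do strictly better. The equation $Ah=\beta h$ then shows that $h$ vanishes nowhere. Two such functions cannot be orthogonal. So $\ker(A-\beta)$ is spanned by one unit vector $\phi>0$, and $f=J\phi$.

Thus $R_\infty=M\phi$, where $M\ge0$ and $\mathbb EM=\langle h_0,\phi\rangle>0$. Since
$$\langle\phi,a_\chi\rangle=\mathbb E[\chi(K-1,V)f(V)],$$
the limit formula in (b) follows from (11).

We also get $\mathbb P(W>0)>0$ from every initial type with $m\ge1$. By Lemma 2, almost surely on survival some vertex $u$ has a descendant tree with limit $W_u>0$. Then $W\ge\beta^{-|u|}W_u>0$. This proves (b).

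**Step 4: finite mean.** Suppose $\mathbb EK<\infty$. Then $\int vg(v)\,dv=\mathbb EK-1<\infty$.

The function $\phi=A\phi/\beta$ is nonincreasing, so $f$ is increasing and concave, with $f(0)=0$. Hence $\min(x,v)f(v)\le vf(x)$, and for every $R$,
$$\beta f(x)=\int_0^\infty\min(x,v)f(v)g(v)\,dv\le\int_0^Rvf(v)g(v)\,dv+f(x)\int_R^\infty vg(v)\,dv.$$
Choose $R$ so that the last integral is at most $\beta/2$. This shows that $f$ is bounded, that is, $\phi\in L^1$.

The function $h_0$ is bounded and integrable, so $Jh_0\le C\min(x,1)\le Cf$. Thus $Ah_0\le C\phi$, and $A^lh_0\le C\beta^l\phi$ for $l\ge1$.

Since $\sigma_2\le\mathbb EK$, estimate (9) gives $\mathbb E\|\Delta_{l+1}\|^2\le C\beta^l$. Also $\mathbb E\|R_0\|^2<\infty$. So (10), and hence (11), holds with $p=2$. ∎

## 7. Two examples

**Constant capacity $k\ge2$.** For $k=2$, §4 gives $\beta\le2^{-1/2}$. For $k\ge3$, testing (1) with $f=\sqrt2\,(1-e^{-x})$ gives
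$$\beta\ge2\,\mathbb E(1-e^{-\Gamma_2})^2=\tfrac{11}9.$$
So the mutual $k$-nearest-neighbour graph with independent edge costs has a giant component exactly when $k\ge3$.

**Infinite mean.** Let $0<c\le1$, $P(1)=1-c$, and $P(k)=c/(k(k-1))$ for $k\ge2$. Then
$$g(x)=cx^{-2}\big(1-(1+x)e^{-x}\big).$$
Hardy's inequality states that $\int f^2/x^2\le4\int (f')^2$ when $f(0)=0$, and the constant is sharp on $C_c^\infty(0,\infty)$. So every $f$ in (1) gives a value strictly below $4c$. Dilating compactly supported test functions shows that $\beta=4c$.

Hence $G_n$ has a giant exactly when $c>1/4$, although the mean capacity is infinite for every $c$. For $c>1/4$, we have $Z_l^{1/l}\to4c$ on survival, yet $Z_l/(4c)^l\to0$ almost surely. The source's survival criterion thus holds for every $P$, whereas its nondegenerate growth limit can fail. For $1<\beta<\infty$, Theorem 3 identifies exactly when it does.

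## References

[MLSS] M. Moharrami, V. Subramanian, M. Liu and R. Sundaresan, *The Erlang Weighted Tree, A New Branching Process*, arXiv:2002.03993.

[BJR] B. Bollobás, S. Janson and O. Riordan, *The phase transition in inhomogeneous random graphs*, Random Structures & Algorithms 31 (2007), 3–122.
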